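\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amsbsy}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\qbins}[2]{{\textstyle\genfrac{[}{]}{0pt}{}{#1}{#2}}}
\def\Z{\mathbb{Z}}
\def\Zp{\mathbb{Z}_+}
\def\bs{\boldsymbol}
\def\vm{{\bs m}}
\def\ve{{\bs e}}
\def\vn{{\bs n}}
\def\vv{{\bs v}}
\def\vet{{\bs \eta}}
\def\vmu{{\bs \mu}}
\def\vnu{{\bs \nu}}
\def\I{\mathcal{I}}

\begin{document}

\title[The generalized $q$-Saalsch\"utz sum]{A short proof of the
generalized $q$-Saalsch\"utz sum of Schilling and Warnaar}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Schilling and Warnaar extended the $q$-Saalsch\"utz sum to an identity
between an $N$-fold and an $(N-1)$-fold sum of products of $q$-binomial
coefficients. Their identity is proved here by a short induction on $N$.
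The case $N=1$ is the $q$-Saalsch\"utz sum, and the step from $N$ to $N+1$
consists of applying that sum twice. No other summation or transformation
formula is used.
\end{abstract}

\maketitle

\section{Introduction}

A terminating balanced $_3\phi_2$ series can be evaluated in closed form.
This classical result of Jackson, known as the $q$-(Pfaff)--Saalsch\"utz
sum \cite[Eq.~(II.12)]{GR90}, reads
\begin{equation*}
\sum_{k=0}^n \frac{(a)_k(b)_k(q^{-n})_k\,q^k}{(q)_k(c)_k(abq^{1-n}/c)_k}
=\frac{(c/a)_n(c/b)_n}{(c)_n(c/ab)_n},
\end{equation*}
where $(a)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$ and $n\in\Zp=\{0,1,2,\dots\}$.
We treat $q$ as an indeterminate and work with the $q$-binomial coefficients
\begin{equation}\label{qbin}
\qbin{n}{m}=\begin{cases}\displaystyle \frac{(q)_n}{(q)_m(q)_{n-m}} &
\text{if $m,n-m\in\Zp$,}\\[3mm]
0 & \text{otherwise.}\end{cases}
\end{equation}
In particular, a $q$-binomial vanishes if its top entry is not an integer.
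In this notation Jackson's sum takes the symmetric form
\cite{Gould72,Carlitz74}, \cite[Eq.~(3.3.11)]{Andrews76}
\begin{equation}\label{qS}
\sum_{k\in\Z} q^{(A-k)(B-k)}\qbin{x+y+k}{k}\qbin{x}{A-k}\qbin{y}{B-k}
=\qbin{x+B}{A}\qbin{y+A}{B}
\end{equation}
for $x,y,A,B\in\Zp$. This is the only result that we quote.

In Ref.~\cite{SW00} Schilling and Warnaar showed that \eqref{qS} is the first
member of a family of identities labelled by the Cartan matrices of
A$_{N-1}$. They used this family to extend the Burge transform
\cite{Burge93}, and from its limits they obtained a decomposition of the
$q$-multinomial coefficients, a case of the higher-level Bailey lemma and a
formula of Lepowsky and Primc for string functions. Their result is
Theorem~\ref{thm main} of the next section. The purpose of this paper is to
give a simpler proof of it, which relates to earlier work as follows.
\begin{enumerate}
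\item
The proof in Ref.~\cite{SW00}, the only one known to us, keeps $N$ fixed and
passes through the multiple sum with a succession of Sears' $_4\phi_3$
transformations. These alternate with shifts of the summation variables. The
intermediate expressions involve alternating sums of growing length, and the
result is recognized after a change of variables that depends on the parity
of $N$.

We instead write both sides as sums over convex sequences of integers, and
remove the first entry of a sequence. On the right-hand side this produces the
same expression with $N$ lowered by one and with new parameters. The theorem
can therefore serve as its own induction hypothesis, and what is left is a
single sum of four $q$-binomials that does not depend on $N$.
From Ref.~\cite{SW00} we borrow two devices: the use of $q$-binomials with
negative top entries, and the reduction to $\ell\geq 0$ by symmetry.
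\item
The limit $L_1,L_2\to\infty$ of the theorem is a case of the higher-level
Bailey lemma. That lemma was first proved by recurrences and telescopic
expansions \cite{SW98}, and Warnaar \cite{Warnaar04} later gave a proof, in
higher rank, based on Kostka polynomials. Neither method is needed here.
\item
We transform the single sum just mentioned by expanding part of its summand
with \eqref{qS} and summing in the other order. This is Bailey's method of
summing series of lower order \cite[Ch.~IV]{Bailey35}. Iteration of the
$q$-Saalsch\"utz sum is also familiar from the Bailey chain \cite{Andrews84},
the Burge transform \cite{Burge93} and the work of Guo, Jouhet and Zeng
\cite{GJZ07} on products of $q$-binomials.
\end{enumerate}

\section{The generalized $q$-Saalsch\"utz identity}

Let $\I$ be the $(N-1)\times(N-1)$ matrix with entries
$\I_{ij}=\delta_{|i-j|,1}$, so that $C=2I-\I$ is the Cartan matrix of
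A$_{N-1}$. The unit vectors of $\Z^{N-1}$ are $\ve_1,\dots,\ve_{N-1}$, and we
abbreviate $\vn C^{-1}\vn=\sum_{i,j}n_iC^{-1}_{ij}n_j$ and
$\qbins{\vm+\vn}{\vn}=\prod_{j=1}^{N-1}\qbins{m_j+n_j}{n_j}$.

\begin{theorem}[Schilling and Warnaar {\cite[Theorem 2.1]{SW00}}]
\label{thm main}
Fix $\sigma\in\{0,1\}$ and integers $N\geq 1$, $\ell$ and $M$ with
$\ell+\sigma N$ even. If $L_1,L_2\geq 0$ both lie in
$\Z+\frac{\ell+\sigma}{2}$, then
\begin{multline}\label{main}
\sum_{i=0}^M q^{i(i+\ell)/N}\qbins{L_1+L_2+M-i}{M-i}
\sum_{\substack{\vn\in \Z^{N-1} \\
\frac{2i+\ell+\sigma N}{2N}+(C^{-1} \vn)_1 \in \Z}}
q^{\vn C^{-1} \vn} \qbins{\vm+\vn}{\vn}
\qbins{L_1+\frac{1}{2}m_1}{i+\ell}\qbins{L_2+\frac{1}{2}m_1}{i} \\[2mm]
=\sum_{\substack{\vet\in \Z^{N-1} \\
\frac{\ell+\sigma N}{2N}+(C^{-1} \vet)_1 \in \Z}}
q^{\vet C^{-1} \vet} \qbins{\vmu+\vet}{\vet}
\qbins{L_1+\frac{1}{2}(M+\mu_1)}{M+\ell}
\qbins{L_2+\frac{1}{2}(M+\ell+\mu_{N-1})}{M},
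\end{multline}
where $\vm$ and $\vmu$ are determined by
\begin{equation}\label{systems}
\begin{split}
\vm+\vn&=\tfrac{1}{2}\bigl(\I \vm+(2i+\ell)\ve_1\bigr),\\
\vmu+\vet&=\tfrac{1}{2}\bigl(\I \vmu+(M+\ell)\ve_1+M\ve_{N-1}\bigr).
\end{split}
\end{equation}
\end{theorem}

It is convenient to give $\vm$ and $\vmu$ the boundary entries
\begin{equation}\label{ends}
m_0=2i+\ell,\qquad m_N=0,\qquad \mu_0=M+\ell,\qquad \mu_N=M.
\end{equation}
These also fix the meaning of \eqref{main} for $N=1$, when the sums over
$\vn$ and $\vet$ consist of one term each.

\begin{proof}[Proof of Theorem~\ref{thm main}]
Put $A=M+\ell$ and $B=M$. We may assume that $A,B\geq 0$, as otherwise every
term in \eqref{main} is zero.

We first take $\vm$ and $\vmu$ as summation variables. By \eqref{ends}, both
systems in \eqref{systems} have the form
\begin{equation*}
z_j+\nu_j=\tfrac12(z_{j-1}+z_{j+1})\qquad (1\leq j\leq N-1)
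\end{equation*}
with $z_0$ and $z_N$ given. Let $d_j=\frac12(z_{j-1}-z_j)$ and
$D=d_1+\dots+d_N=\frac12(z_0-z_N)$, so that $\nu_j=d_j-d_{j+1}$.
The numbers $v_j=d_1+\dots+d_j-jD/N$ satisfy $v_0=v_N=0$ and
$2v_j-v_{j-1}-v_{j+1}=\nu_j$. Hence $\vv=C^{-1}\vnu$, and
\begin{equation}\label{quad}
(C^{-1}\vnu)_1=d_1-\frac{D}{N},\qquad
\vnu C^{-1}\vnu=\sum_{j=1}^N(v_j-v_{j-1})^2=\sum_{j=1}^N d_j^2-\frac{D^2}{N}.
\end{equation}
On the left of \eqref{main} we have $D=i+\ell/2$, and on the right $D=\ell/2$.
So on either side the total exponent of $q$ is $\sum_j d_j^2-\ell^2/(4N)$, and
the restriction on the sum is $d_1+\sigma/2\in\Z$. The sums over $\vn$ and
$\vet$ are thus sums over the integer sequences with end points \eqref{ends}
whose differences $z_{j-1}-z_j$ all have the parity of $\sigma$. Only
nonnegative sequences contribute.

For $z=(z_0,\dots,z_N)\in\Zp^{N+1}$ define
\begin{equation*}
w(z)=\prod_{j=1}^N q^{(z_{j-1}-z_j)^2/4}
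\prod_{j=1}^{N-1}\qbin{\frac12(z_{j-1}+z_{j+1})}{z_j}.
\end{equation*}
If $w(z)\neq 0$, then the differences $z_{j-1}-z_j$ have a common parity, and
$z$ is convex, so that $z_j\leq\max(z_0,z_N)$. Since
$2L_1\equiv\ell+\sigma\pmod 2$, the top entries $L_1+\frac12m_1$ and
$L_1+\frac12(M+\mu_1)$ in \eqref{main} are integers only if the common parity
is that of $\sigma$. The parity restriction can therefore be dropped. Setting
$k=M-i$ and multiplying by $q^{\ell^2/(4N)}$, we find that \eqref{main} is the
identity $S_N=R_N$, where
\begin{align*}
S_N(L_1,L_2,A,B)&=\sum_{k,b\in\Z}\qbins{L_1+L_2+k}{k}
\qbins{L_1+\frac12 b}{A-k}\qbins{L_2+\frac12 b}{B-k}F_N(A+B-2k,b),\\[2mm]
R_N(L_1,L_2,A,B)&=\sum_{\substack{\mu\in\Zp^{N+1}\\ \mu_0=A,\ \mu_N=B}}
w(\mu)\qbins{L_1+\frac12(B+\mu_1)}{A}\qbins{L_2+\frac12(A+\mu_{N-1})}{B},
\end{align*}
and $F_N(a,b)$ is the sum of $w(m)$ over all $m\in\Zp^{N+1}$ with $m_0=a$,
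$m_1=b$ and $m_N=0$. By convexity these sums are finite, and $F_N(a,b)=0$
unless $0\leq b\leq a$.

Negative top entries will occur during the induction. From now on we
therefore extend \eqref{qbin} by
\begin{equation}\label{ext}
\qbin{n}{m}=\frac{(q^{n-m+1})_m}{(q)_m}\qquad\text{for $n\in\Z$, $m\in\Zp$,}
\end{equation}
all other $q$-binomials still being zero. The two definitions agree when
$n\geq 0$. Thus $w$ and $F_N$ are unchanged, and so are $S_N$ and $R_N$ when
$L_1,L_2\geq 0$. With \eqref{ext}, the sum \eqref{qS} holds for all
$x,y\in\frac12\Z$ and $A,B\in\Z$. Indeed, both sides vanish unless
$x,y\in\Z$ and $A,B\geq 0$, and in that case they are polynomials in $q^x$ and
$q^y$ which agree for all $x,y\in\Zp$.

The theorem is now contained in the following lemma.

\begin{lemma}\label{lem main}
For all $N\geq 1$, $L_1,L_2\in\frac12\Z$ and $A,B\in\Z$,
\begin{equation*}
S_N(L_1,L_2,A,B)=R_N(L_1,L_2,A,B).
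\end{equation*}
\end{lemma}

\begin{proof}
Since $F_1(a,b)=q^{a^2/4}\delta_{b,0}$ for $a\geq 0$, the case $N=1$ is
\eqref{qS} multiplied by $q^{(A-B)^2/4}$. Assume the lemma for $N$ and consider
$N+1$. Both sides vanish if $A$ or $B$ is negative, and both are symmetric
under $(L_1,A)\leftrightarrow(L_2,B)$, as is seen for $R_{N+1}$ by reversing
$\mu$. So let $A\geq B\geq 0$.

Removing the first entry of the sequences $m$ and $\mu$ gives
\begin{equation}\label{recF}
F_{N+1}(a,b)=q^{(a-b)^2/4}\sum_{c\in\Z}\qbins{\frac12(a+c)}{b}F_N(b,c)
\qquad(a\geq 0)
\end{equation}
and, with $a=\mu_1$,
\begin{multline}\label{recR}
R_{N+1}(L_1,L_2,A,B)\\
=\sum_{a\in\Z}q^{(A-a)^2/4}\qbins{L_1+\frac12(B+a)}{A}
R_N\bigl(\tfrac{A-B}{2},L_2+\tfrac{A-a}{2},a,B\bigr).
\end{multline}
In \eqref{recR} replace $R_N$ by $S_N$, calling its summation variables $j$ and
$c$ instead of $k$ and $b$. Then eliminate $a$ in favour of $b=a+B-2j$. With
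the abbreviations
\begin{equation*}
x=L_1+\tfrac12 b,\qquad y=L_2-\tfrac12 b,\qquad u=\tfrac12(A-B+c),
\qquad t=A+B-b,
\end{equation*}
the result is $R_{N+1}=\sum_{b,c}G(b,c)F_N(b,c)$, where
\begin{equation}\label{G1}
G(b,c)=\sum_{j\in\Z}q^{(t-2j)^2/4}
\qbins{x+j}{A}\qbins{y+A}{j}\qbins{y+u+B-j}{B-j}\qbins{u}{b-B+j}.
\end{equation}
The rearrangement is justified because the triple sum is finite. A nonzero term
has $0\leq j\leq B$ and $0\leq c\leq b$. As $A\geq B$, it also has $u\geq 0$,
so that $b-B+j\leq u\leq\frac12(A-B+b)$ and hence $b\leq A+B$.

Expand the product of the first two $q$-binomials in \eqref{G1} by \eqref{qS},
with $B$ replaced by $j$. Using
\begin{equation*}
\tfrac14(t-2j)^2+(A-k)(j-k)=\tfrac14(t-2k)^2+(j-k)(b-B+j),
\end{equation*}
we get the finite double sum
\begin{multline*}
G(b,c)=\sum_{k\in\Z}q^{(t-2k)^2/4}\qbins{x+y+k}{k}\qbins{x}{A-k}\\
\times\sum_{j\in\Z}q^{(j-k)(b-B+j)}
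\qbins{y+u+B-j}{B-j}\qbins{y}{j-k}\qbins{u}{b-B+j}.
\end{multline*}
The inner sum is again \eqref{qS}, this time with $(x,y,A,B)$ replaced by
$(y,u,B-k,b)$ and with summation index $B-j$. It equals
$\qbins{y+b}{B-k}\qbins{u+B-k}{b}$, and so
\begin{equation}\label{G2}
G(b,c)=\sum_{k\in\Z}\qbins{L_1+L_2+k}{k}
\qbins{L_1+\frac12 b}{A-k}\qbins{L_2+\frac12 b}{B-k}\,
q^{(A+B-2k-b)^2/4}\qbins{\frac12(A+B-2k+c)}{b}.
\end{equation}
Every nonzero term here has $A+B-2k\geq 0$. When we multiply by $F_N(b,c)$ and
sum over $c$, equation \eqref{recF} therefore turns the last two factors into
$F_{N+1}(A+B-2k,b)$. Summing over $b$ gives $S_{N+1}(L_1,L_2,A,B)$.
\end{proof}

This completes the proof of Theorem~\ref{thm main}.
\end{proof}

\section{Remarks on the proof of Theorem~\ref{thm main}}

\subsection{Sears' transformation}
The equality of \eqref{G1} and \eqref{G2} is not new. It is Sears'
transformation \cite[Eq.~(III.15)]{GR90} in the $q$-binomial form that is
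quoted in Ref.~\cite{SW00}, and the two applications of \eqref{qS} above prove
it. The simplification comes from the recursion \eqref{recR}. Because of it the
transformation is carried out for only one choice of parameters, and no
intermediate multiple sums have to be found or identified.

\subsection{Negative $L_1$ and $L_2$}
The hypothesis $L_1,L_2\geq 0$ served only to reconcile \eqref{qbin} with
\eqref{ext}. By Lemma~\ref{lem main}, it may be omitted from
Theorem~\ref{thm main} if the five $q$-binomials in \eqref{main} that contain
$L_1$ or $L_2$ are read according to \eqref{ext}.

\end{document}
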